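\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}
\title{A short proof of the variance formula for the volume of the\\ zero cell of isotropic Poisson hyperplane tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
H\"orrmann and Hug expressed the variance of the volume of the zero cell of an isotropic Poisson hyperplane tessellation as a double integral, for every dimension and every distance exponent. We give a short proof of their formula that needs no integral geometry. It rests on one scaling identity and on the fact that a centred Gaussian pair is determined by its covariance. We also obtain their sharp estimate of the variance in high dimensions from a quotient of two one-dimensional integrals.
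\end{abstract}

\section{Introduction}

Second moments of cell volumes are known explicitly for only a few random tessellations. For the typical Poisson--Voronoi cell in dimensions two and three they go back to Gilbert \cite{Gilbert}. Alishahi and Sharifitabar \cite{AS} treated all dimensions and found the rate at which the variance decays as the dimension grows. Devroye, Gy\"orfi, Lugosi and Walk \cite{DGLW} later wrote all moments as expectations over uniform points in the unit ball. For the zero cell of a stationary and isotropic Poisson hyperplane tessellation, the second moment was computed by Matheron \cite[pp.~178--179]{Matheron}, and a hyperbolic counterpart is due to B\"uhler and Th\"ale \cite{BT}.

\medskip

The two Euclidean cells are the cases $r=n$ and $r=1$ of a family of zero cells in $\R^n$, indexed by a distance exponent $r>0$, which was introduced by Hug and Schneider \cite{HS}. The main result of H\"orrmann and Hug \cite[Theorem 1]{HH} is a formula for the second moment and the variance of the volume, valid for all $n\ge2$ and $r>0$. Their proof, the only one we know in this generality, passes through four lemmas. A Blaschke--Petkantschin formula moves two test points into a plane. The area-coarea formula moves the normal vectors of the hyperplanes into the same plane. The resulting sixfold integral is reduced by symmetries, and the support of an indicator function is found by distinguishing cases. A separate Beta integral then converts the squared mean into a matching double integral.

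The purpose of this note is to prove the same theorem more simply. The probability that two points lie in the zero cell can be expressed by a pair of Gaussian variables, whose law does not involve the dimension. It may therefore be computed in the plane from the outset, and neither of the two transformation formulas is needed. Moreover, the second moment and the squared mean are two instances of one scaling identity, so they appear in matching form without further calculation.

\medskip

After fixing the model in Section 2, we prove the formula in Section 3. Proposition \ref{moments} contains the scaling identity and Lemma \ref{plane} the Gaussian argument; Theorem \ref{main} is their combination. Section 4 is not needed for this proof. There we show that the consequences drawn in \cite{HH} also become shorter. Theorem \ref{bounds} gives the variance bounds of \cite[Theorem 2]{HH} with a better constant. Lemma \ref{caps} expresses the multiple integral in these bounds through volumes of caps of the unit ball, and Theorem \ref{high} recovers the exponential decay proved in \cite[Theorem 3]{HH}.

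Several ingredients come from earlier work. With \cite{HH} we share the starting point, which is Robbins' formula \cite{Robbins}, the ordering of the test points by their norms, and the angle at which the unit circle is split. For $r=n$, the moment formula in Proposition \ref{moments} is that of \cite{DGLW}, where one also rescales by the farthest point and writes the variance as a single expectation. That the model is preserved under sections with linear subspaces is known from \cite[Section 3.3]{HHRT}. The Gaussian expression we use is familiar in extreme value theory as the dependence function of the extremal Gaussian and extremal $t$ processes; see Schlather \cite{Schlather} and Opitz \cite{Opitz}. No result of these papers is used in our proofs.

\section{Preliminaries}

Throughout, $n\ge2$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $\R^n$, $e_1$ for the first standard basis vector, and $z_+:=\max\{z,0\}$. The unit ball $B^n$ has volume $\kappa_n=\pi^{n/2}/\Gamma(\frac n2+1)$. The surface measure $du$ on the unit sphere $S^{n-1}$ has total mass $\omega_n=n\kappa_n$, and $\omega_1=2$.

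By $Y,Y_1,Y_2,\ldots$ we denote independent uniform random points in $B^n$. In spherical coordinates, the norm $t$ of $Y$ and the angle $\varphi$ between $Y$ and $e_1$ have the joint density
\begin{equation}\label{density}
\frac{\omega_{n-1}}{\kappa_n}\,t^{n-1}(\sin\varphi)^{n-2},\qquad (t,\varphi)\in(0,1)\times(0,\pi).
\end{equation}

Fix an \emph{intensity} $\gamma>0$ and a \emph{distance exponent} $r>0$. Put $H(u,t):=\{x\in\R^n:\langle x,u\rangle=t\}$, and let $X$ be the Poisson process of hyperplanes with intensity measure
\begin{equation}\label{theta}
\Theta(\cdot)=\frac{2\gamma}{n\kappa_n}\int_{S^{n-1}}\int_0^\infty\mathbf 1\{H(u,t)\in\cdot\}\,t^{r-1}\,dt\,du .
\end{equation}
Its \emph{zero cell} $Z_0$ consists of the points $x$ with $\langle x,u\rangle\le t$ for all $H(u,t)\in X$, where $t>0$. We use the constants
\[
c(n,r):=\int_{S^{n-1}}\langle e_1,u\rangle_+^r\,du,\qquad \beta:=\frac{2\gamma\, c(n,r)}{n\kappa_n r}.
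\]
The value of $c(n,r)$ is never needed. For $x_1,\ldots,x_k\in\R^n$, let
\[
\Phi(x_1,\ldots,x_k):=\frac1{c(n,r)}\int_{S^{n-1}}\max_{1\le i\le k}\langle x_i,u\rangle_+^r\,du,
\qquad
\Psi(x_1,\ldots,x_k):=\sum_{i=1}^k\|x_i\|^r .
\]
Both functions are symmetric, invariant under a common rotation of their arguments, and positively homogeneous of degree $r$. For a single point we have $\Phi(x)=\|x\|^r$, and therefore
\begin{equation}\label{sandwich}
\|x_1\|^r\le\Phi(x_1,\ldots,x_k)\le\Psi(x_1,\ldots,x_k).
\end{equation}

\section{The formula for the variance}

The points $x_1,\ldots,x_k$ lie in $Z_0$ exactly when $X$ has no hyperplane $H(u,t)$ with $0<t<\max_i\langle x_i,u\rangle$. By \eqref{theta}, this has probability $e^{-\beta\Phi(x_1,\ldots,x_k)}$. Fubini's theorem thus shows that the volume $V_n(Z_0)$ satisfies
\begin{equation}\label{robbins}
\E[V_n(Z_0)^k]=\int_{(\R^n)^k}e^{-\beta\Phi(x)}\,dx,\qquad
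\big(\E[V_n(Z_0)]\big)^k=\int_{(\R^n)^k}e^{-\beta\Psi(x)}\,dx .
\end{equation}
The second identity is the $k$th power of the case $k=1$ of the first. One computation handles both integrals.

\begin{proposition}\label{moments}
For $k\in\mathbb N$, put $A_k:=\Gamma(\frac{kn}{r}+1)\,\kappa_n^k\,\beta^{-kn/r}$. Then
\begin{align*}
\E[V_n(Z_0)^k]&=A_k\,\E\big[\Phi(e_1,Y_2,\ldots,Y_k)^{-kn/r}\big],\\
\big(\E[V_n(Z_0)]\big)^k&=A_k\,\E\big[\Psi(e_1,Y_2,\ldots,Y_k)^{-kn/r}\big].
\end{align*}
In particular, $\E[V_n(Z_0)]=A_1$ and $A_1^k\le\E[V_n(Z_0)^k]\le A_k$.
\end{proposition}

\begin{proof}
Let $f\in\{\Phi,\Psi\}$. By symmetry, at the cost of a factor $k$, we may integrate only over those points for which $x_1$ has the largest norm. By rotation invariance, the integral over $x_2,\ldots,x_k$ then depends only on $s=\|x_1\|$. Taking $x_1=se_1$ and substituting $x_i=sy_i$ for $i\ge2$, we get
\begin{align*}
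\int_{(\R^n)^k}e^{-\beta f(x)}\,dx
&=k\omega_n\int_{(B^n)^{k-1}}\int_0^\infty s^{kn-1}e^{-\beta s^rf(e_1,y)}\,ds\,dy\\
&=\frac{k\omega_n}{r}\,\Gamma\Big(\frac{kn}{r}\Big)\,\beta^{-kn/r}\int_{(B^n)^{k-1}}f(e_1,y)^{-kn/r}\,dy,
\end{align*}
where $y=(y_2,\ldots,y_k)$ is absent if $k=1$. The factor in front of the last integral equals $A_k/\kappa_n^{k-1}$, so \eqref{robbins} gives both identities. The inequalities follow from \eqref{sandwich}.
\end{proof}

\medskip

We state the main theorem in the notation of \cite{HH}. Let $b_{n,2}:=\omega_{n-1}\omega_n/(4\pi)$, and for $(t,\varphi)\in[0,1]\times(0,\pi)$ let
\begin{align*}
\alpha(t,\varphi)&:=\arctan\frac{t-\cos\varphi}{\sin\varphi}\in\Big(-\frac\pi2,\frac\pi2\Big),\\
F_r(t,\varphi)&:=\frac1{c(2,r)}\left(t^r\int_{-\pi/2}^{\alpha(t,\varphi)}(\cos\theta)^r\,d\theta
+\int_{\alpha(t,\varphi)-\varphi}^{\pi/2}(\cos\theta)^r\,d\theta\right).
\end{align*}

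\begin{theorem}[H\"orrmann and Hug]\label{main}
For all $n\ge2$, $\gamma>0$ and $r>0$,
\[
\E[V_n(Z_0)^2]=\frac{8\pi b_{n,2}}{r}\,\Gamma\Big(\frac{2n}{r}\Big)
\left(\frac{n\kappa_nr}{2\gamma c(n,r)}\right)^{\frac{2n}{r}}
\int_0^\pi\int_0^1\frac{t^{n-1}(\sin\varphi)^{n-2}}{F_r(t,\varphi)^{\frac{2n}{r}}}\,dt\,d\varphi
\]
and
\begin{align*}
\Var[V_n(Z_0)]={}&\frac{8\pi b_{n,2}}{r}\,\Gamma\Big(\frac{2n}{r}\Big)
\left(\frac{n\kappa_nr}{2\gamma c(n,r)}\right)^{\frac{2n}{r}}\\
&\times\int_0^\pi\int_0^1\left(\frac1{F_r(t,\varphi)^{\frac{2n}{r}}}-\frac1{(1+t^r)^{\frac{2n}{r}}}\right)
t^{n-1}(\sin\varphi)^{n-2}\,dt\,d\varphi .
\end{align*}
\end{theorem}

\begin{proof}
Take $k=2$ in Proposition \ref{moments} and write both expectations with the density \eqref{density}. In these coordinates $\Psi(e_1,y)=1+t^r$, and $\Phi(e_1,y)=F_r(t,\varphi)$ by Lemma \ref{plane} below. The common factor is
\[
A_2\,\frac{\omega_{n-1}}{\kappa_n}=\frac{2\omega_{n-1}\omega_n}{r}\,\Gamma\Big(\frac{2n}{r}\Big)\,\beta^{-2n/r},
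\]
which is the one in the statement. Subtracting the squared mean from the second moment gives the variance.
\end{proof}

\begin{lemma}\label{plane}
If $y\in\R^n$ has norm $t\in(0,1]$ and makes the angle $\varphi\in(0,\pi)$ with $e_1$, then $\Phi(e_1,y)=F_r(t,\varphi)$.
\end{lemma}

\begin{proof}
Let $G$ be a standard Gaussian vector in $\R^n$. Its direction is uniform on $S^{n-1}$ and independent of its length, so
\[
\Phi(x,y)=\frac{\E\max\{\langle x,G\rangle_+^r,\langle y,G\rangle_+^r\}}{\E\langle e_1,G\rangle_+^r}.
\]
The denominator depends only on $r$, and the law of the centred Gaussian pair $(\langle x,G\rangle,\langle y,G\rangle)$ depends only on $\|x\|$, $\|y\|$ and $\langle x,y\rangle$. Hence we may take $n=2$ and replace $e_1$ and $y$ by $v=(\cos\varphi,\sin\varphi)$ and $w=(t,0)$.

By the definition of $\alpha=\alpha(t,\varphi)$, the vector $v-w$ is a positive multiple of $(-\sin\alpha,\cos\alpha)$. For $u=(\cos\theta,\sin\theta)$, the difference $\langle v,u\rangle-\langle w,u\rangle$ therefore has the sign of $\sin(\theta-\alpha)$. Splitting the circle into the two corresponding halves, we obtain
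\[
c(2,r)\,\Phi(v,w)=t^r\int_{\alpha-\pi}^{\alpha}(\cos\theta)_+^r\,d\theta
+\int_{\alpha-\varphi}^{\alpha-\varphi+\pi}(\cos\theta)_+^r\,d\theta .
\]
Since $\tan\alpha\ge-\cot\varphi=\tan(\varphi-\frac\pi2)$, both $\alpha$ and $\alpha-\varphi$ lie in $[-\frac\pi2,\frac\pi2]$. Omitting the intervals on which the integrands vanish leaves $c(2,r)F_r(t,\varphi)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Bounds for the variance}

Put $p:=2n/r$ and $I(x,y):=\Psi(x,y)-\Phi(x,y)$. In our notation, the two auxiliary quantities of \cite[Section 4]{HH} are $D(n,r):=p\,2^{-p-1}A_2$ and
\[
E(n,r):=\E[I(e_1,Y)]
=\frac{\omega_{n-1}}{\kappa_n}\int_0^\pi\int_0^1\big(1+t^r-F_r(t,\varphi)\big)\,t^{n-1}(\sin\varphi)^{n-2}\,dt\,d\varphi .
\]
The following bounds appear in \cite[Theorem 2]{HH} with the base $4$ in place of $2$.

\begin{theorem}\label{bounds}
For all $n\ge2$, $\gamma>0$ and $r>0$,
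\[
E(n,r)\,D(n,r)\le\Var[V_n(Z_0)]\le 2^{\frac{2n}{r}+1}\,E(n,r)\,D(n,r).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{moments}, the variance equals $A_2\,\E[\Phi^{-p}-\Psi^{-p}]$, where both functions are evaluated at $(e_1,Y)$. There $1\le\Phi\le\Psi\le2$ by \eqref{sandwich}, so the mean value theorem gives
$p\,2^{-p-1}I\le\Phi^{-p}-\Psi^{-p}\le p\,I$.
\end{proof}

\medskip

In \cite[Lemma 5]{HH}, the size of $E(n,r)$ is found by an analysis of $F_r$. We avoid this by integrating over the two test points first and over the hyperplane afterwards. For a fixed hyperplane the two points are cut off independently, each with a probability
\[
q(t):=\Prob(\langle Y,e_1\rangle>t)=\frac{\kappa_{n-1}}{\kappa_n}\int_t^1(1-s^2)^{\frac{n-1}{2}}\,ds,\qquad 0\le t\le1,
\]
which is the relative volume of a cap of $B^n$. For $a>0$, let
\[
\varrho(a):=\frac{4(a+1)^{a+1}}{(a+2)^{a+2}} .
\]
We write $f\asymp g$ if $f/g$ lies between two positive constants that depend only on $a$.

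\begin{lemma}\label{caps}
\begin{enumerate}
\item[{\rm(a)}] For all $n\ge2$ and $r>0$,
\[
E(n,r)=\frac{2n+r}{2(n+r)}\,\frac{J_2}{J_1},\qquad\text{where}\quad J_j:=\int_0^1t^{r-1}q(t)^j\,dt .
\]
\item[{\rm(b)}] For fixed $a>0$ and all $n\ge2$, we have $E(n,an)\asymp n^{-1/2}\varrho(a)^{n/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Rescaling by the point of larger norm, as in the proof of Proposition \ref{moments}, yields
\[
\E[I(Y_1,Y_2)]=\frac{2\omega_n}{\kappa_n^2}\int_0^1s^{2n+r-1}\,ds\int_{B^n}I(e_1,y)\,dy=\frac{2n}{2n+r}\,E(n,r).
\]
The sum of two numbers minus their maximum is their minimum, so
\[
I(x,y)=\frac1{c(n,r)}\int_{S^{n-1}}\min\{\langle x,u\rangle_+^r,\langle y,u\rangle_+^r\}\,du .
\]
For every $u$, the minimum of $\langle Y_1,u\rangle$ and $\langle Y_2,u\rangle$ exceeds $t$ with probability $q(t)^2$. Fubini's theorem, applied to two points and then to one, gives
\[
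\frac{2n}{2n+r}\,E(n,r)=\frac{r\omega_n}{c(n,r)}\,J_2,\qquad
\frac n{n+r}=\E\|Y\|^r=\E[\Phi(Y)]=\frac{r\omega_n}{c(n,r)}\,J_1 .
\]
The assertion follows by division.

(b) Let $r=an$. Since $0<E(n,r)<\infty$ by (a), it suffices to consider large $n$, and we assume $r>2$. Using $s\le1\le s/t$ in the integral for $q(t)$, we get
\[
\delta_n(1-t^2)^{\frac{n+1}2}\le q(t)\le\frac{\delta_n}{t}\,(1-t^2)^{\frac{n+1}2},\qquad
\delta_n:=\frac{\kappa_{n-1}}{(n+1)\kappa_n}\asymp n^{-1/2}.
\]
(This standard device occurs in trigonometric form in \cite{AS,HH}.) For $j=1,2$ it follows, with the Beta function $\mathrm B$, that
\[
\mathrm B\Big(\frac{an}2,\frac{j(n+1)}2+1\Big)\le\frac{2J_j}{\delta_n^{\,j}}\le
\mathrm B\Big(\frac{an-j}2,\frac{j(n+1)}2+1\Big).
\]
By Stirling's formula, $\Gamma(xn+b)$ is asymptotic to a positive multiple of $n^{b-1/2}(xn/e)^{xn}$ for fixed $x>0$ and $b\in\R$. The two Beta values thus have the same order, and
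\[
J_j\asymp n^{-\frac{j+1}2}\left(\frac{a^a\,j^j}{(a+j)^{a+j}}\right)^{\frac n2}.
\]
Inserting this into (a) proves (b).
\end{proof}

\medskip

We finally let the distance exponent grow with the dimension while the mean volume stays fixed.

\begin{theorem}[H\"orrmann and Hug]\label{high}
Let $a,\lambda>0$, $r=an$ and
\[
\gamma=\frac{an^2\kappa_n}{2c(n,an)}\Big(\lambda\,\Gamma\Big(\frac1a+1\Big)\kappa_n\Big)^a .
\]
\begin{enumerate}
\item[{\rm(a)}] We have $\E[V_n(Z_0)]=1/\lambda$ and, for $k\in\mathbb N$,
\[
\frac1{\lambda^k}\le\E[V_n(Z_0)^k]\le\frac{\Gamma(\frac ka+1)}{\lambda^k\,\Gamma(\frac1a+1)^k}.
\]
\item[{\rm(b)}] For all $n\ge2$, we have $\Var[V_n(Z_0)]\asymp\lambda^{-2}\,n^{-1/2}\,\varrho(a)^{n/2}$. In particular, the variance tends to zero exponentially fast as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
For this intensity, $A_k=\lambda^{-k}\,\Gamma(\frac ka+1)/\Gamma(\frac1a+1)^k$, so (a) is contained in Proposition \ref{moments}. Since $p=2/a$, we also have $D(n,an)\asymp\lambda^{-2}$. The estimate in (b) now follows from Theorem \ref{bounds} and Lemma \ref{caps}(b). Finally, $\varrho(a)<1$, because $\varrho(0+)=1$ and $(\log\varrho)'(a)=\log\frac{a+1}{a+2}<0$.
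\end{proof}

\begin{remark}
The opposite behaviour found in \cite{HH} for fixed $r$ can be read off as well. The function $1+t^r-F_r(t,\varphi)$ is bounded, continuous and independent of $n$, while the density \eqref{density} concentrates at $(1,\frac\pi2)$ as $n\to\infty$. Hence
\[
\lim_{n\to\infty}E(n,r)=2-F_r\Big(1,\frac\pi2\Big)=\frac2{c(2,r)}\int_{\pi/4}^{\pi/2}(\cos\theta)^r\,d\theta>0 .
\]
By Stirling's formula, $D(n,r)/A_1^2=p\,2^{-p-1}\Gamma(p+1)/\Gamma(\frac p2+1)^2$ is of order $\sqrt n$. So Theorem \ref{bounds} shows that the variance diverges if $r$ and the mean volume are both kept fixed.
\end{remark}

\end{document}
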